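\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\gpl}{g_{\mathrm{PL}}}
\newcommand{\Int}{\operatorname{int}}

\title[Positive definite caps of lens spaces]{Positive definite symplectic caps of lens spaces, with applications to sliceness and PL spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd $b\geq 3$, we show that infinitely many lens spaces have a simply connected, positive definite symplectic cap with $b_2=b$. This disproves a conjecture of Iida, Mukherjee and Taniguchi. We also prove that the conjecture becomes true for lens spaces, and for many other rational homology spheres, once the cap is required to contain a homologically essential PL sphere. Together the two results give a simply connected indefinite 4-manifold, bounded by a connected sum of two lens spaces, with two smooth structures that are distinguished by sliceness. In the first, every knot is slice. In the second, the slice genus, minimized over all homology classes, is unbounded, even among topologically slice knots.
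\end{abstract}

\maketitle

\section{Introduction}

The only known simply connected, positive definite, closed symplectic 4-manifold is $\C\PP^2$. Hom and Lidman \cite{HL} and Yasui \cite{Y} proved that an example with $b_2>1$ would need 1-handles in every handle decomposition. Iida, Mukherjee and Taniguchi \cite{IMT} extended this theorem to symplectic caps of certain contact 3-manifolds with positive scalar curvature, again under a condition on handles. They conjectured that simple connectivity is enough: \emph{no symplectically fillable contact L-space should have a simply connected, positive definite symplectic cap with $b_2^+>1$} \cite[Conjecture 1.18]{IMT}.

Our first result is that the conjecture fails for every value of $b_2^+$ that parity allows.

\begin{thm}\label{caps}
For every odd integer $b\geq 3$, there are infinitely many lens spaces $L$ such that $(L,\xi_{std})$ has a simply connected, positive definite, strong symplectic cap with $b_2=b$. For $b=3$, one such lens space is $L(20,19)$, and its cap lies in the $K3$ surface.
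\end{thm}

Our second result says that the version with a condition on handles is nevertheless true for these 3-manifolds. For a class $\alpha\in H_2(M;\Z)$, let $\gpl(\alpha)$ be the least genus of a surface in the class $\alpha$ that is smoothly embedded except for one cone point, where it may be knotted. If $M$ has no 1-handles, then $\gpl$ is identically zero \cite[Section 3]{Y}.

\begin{thm}\label{bound}
Let $(Y,\xi)$ be a symplectically fillable contact rational homology sphere, and suppose that $Y$ bounds a positive definite 4-manifold. Let $V$ be a positive definite symplectic cap of $(Y,\xi)$ with $b_2(V)\geq 2$. Then every non-torsion class $\alpha\in H_2(V;\Z)$ satisfies
\[
\gpl(\alpha)\ \geq\ \frac{\sqrt{\alpha\cdot\alpha}+2}{4}.
\]
In particular, $V$ contains no PL sphere with non-torsion homology class, and it has no geometrically isolated 2-handle in the sense of \cite[Definition 1.14]{IMT}.
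\end{thm}

Lens spaces bound positive definite manifolds, as do double branched covers of non-split alternating links. For lens spaces, Theorem~\ref{bound} removes the hypothesis on the Fr\o yshov invariant from \cite[Theorem 1.17]{IMT}. It does not apply to the Poincar\'e sphere.

\begin{rem}
The caps in Theorem~\ref{caps} are complements of chains of spheres in blow-ups of elliptic surfaces that were studied by Shioda \cite{Sh} and that come from polynomials found by Stothers \cite{St}. The proof of Theorem~\ref{bound} uses Yasui's idea \cite{Y} of joining a singular surface to its mirror image. The point we add is that the cap and its mirror image may be closed up by \emph{different} fillings of the boundary. The cap lies in a symplectic manifold, and its mirror image lies in a negative definite one. So the Seiberg--Witten equations constrain it in both orientations, although it is simply connected.
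\end{rem}

We give two applications.

\subsection{Sliceness in an indefinite 4-manifold}
For a knot $K$ and a 4-manifold $M$, let $g_M(K)$ be the least genus of a smooth surface that $K$ bounds in $M\setminus\Int B^4$. No condition is placed on the homology class of the surface. We call $K$ \emph{slice in $M$} if $g_M(K)=0$.

Every knot is slice in $S^2\times S^2$ \cite{No,Su}, and every knot is topologically slice in every closed, simply connected, indefinite 4-manifold \cite[Corollary 1.15]{KPRT}. The gauge-theoretic obstructions of \cite{MMP,IMT} apply to indefinite manifolds, but they depend on the homology class of the disk, and they give nothing when its self-intersection is very negative. Manolescu, Marengon and Piccirillo \cite{MMP} asked whether every knot is slice in $K3$, and whether the set of slice knots can detect an exotic smooth structure. Lidman and Piccirillo \cite{LP} used sliceness to distinguish two closed manifolds that have the same cohomology ring and are not simply connected. Marengon and McDonald \cite{MM} found a two-component link that is not slice in $S^2\times S^2$.

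The next theorem obstructs all homology classes at once in a simply connected indefinite manifold. We write $TB(K)$ for the maximal Thurston--Bennequin number of $K$.

\begin{thm}\label{slice}
For every positive integer $b\equiv 3 \pmod 4$ there are a lens space $L$ and two simply connected, spin, smooth 4-manifolds $W$ and $W'$, with boundary $L\#\overline L$ and $b_2^+=b_2^-=b$, such that:
\begin{itemize}
\item[(i)] $W$ and $W'$ are homeomorphic;
\item[(ii)] every knot is slice in $W'$;
\item[(iii)] every slice disk in $W$, for any knot, is null-homologous;
\item[(iv)] if $TB(K)>0$, then $g_W(K)>\frac14\sqrt{TB(K)}$.
\end{itemize}
For $b=3$ we may take $L=L(20,19)$.
\end{thm}

\begin{cor}\label{unbounded}
The trefoil is slice in $W'$ and is not slice in $W$. Moreover, $g_W$ is unbounded on the set of knots that are topologically slice in $B^4$.
\end{cor}

\subsection{Handle decompositions and PL spheres}
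Yasui asked whether every closed, simply connected 4-manifold with $b_2>0$ contains an essential PL sphere, and announced counterexamples with boundary \cite[Section 3]{Y}. Levine and Lidman \cite{LL} and Hayden and Piccirillo \cite{HP} constructed manifolds homotopy equivalent to $S^2$ whose generator is not represented by a PL sphere. Our caps give examples that are complements of curves in algebraic surfaces. The boundary is a lens space and every non-zero class is obstructed. In one example the obstruction holds in every smooth structure.

\begin{cor}\label{handles}
Let $V$ be one of the caps in Theorem~\ref{caps}. No non-zero class in $H_2(V;\Z)$ is represented by a PL sphere, the function $\gpl$ is unbounded, and every handle decomposition of $V$ has a 1-handle. For the cap of $L(20,19)$ in $K3$, the same statements hold for every smooth manifold homeomorphic to $V$.
\end{cor}

\subsection{What is not proved}
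We do not decide the conjecture of \cite{IMT} for $Y=S^3$, which is the original problem about closed definite symplectic manifolds. Nor do we obtain a closed version of Theorem~\ref{slice}: our argument needs the boundary, because it fills the boundary in two different ways. In particular, we do not answer the questions of \cite{MMP} and \cite{Y} for closed simply connected manifolds.

\medskip
Section~\ref{pre} fixes conventions and states the results we quote. Theorem~\ref{caps} is proved in Section~\ref{construction} and Theorem~\ref{bound} in Section~\ref{genus}. The applications are proved in Section~\ref{applications}.

\section{Preliminaries}\label{pre}

Manifolds are compact, connected, oriented and smooth unless we say otherwise, and embeddings of codimension zero preserve orientation. We write $\overline M$ for $M$ with the opposite orientation. Homology has integer coefficients. A 4-manifold is \emph{positive definite} if its intersection form on $H_2/\mathrm{torsion}$ is positive definite; we allow $b_2=0$. Results in \cite{IMT} are numbered as in the arXiv version.

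\subsection{Symplectic caps and lens spaces}\label{lens}
A \emph{cap} of $(Y,\xi)$ is a symplectic 4-manifold $V$ with $\partial V=\overline Y$ that has a Liouville field near the boundary, pointing inward and inducing $\xi$. If $Y$ is a rational homology sphere, a weak filling of $(Y,\xi)$ can be deformed to a strong one \cite{OO}. Hence any filling can be glued to any cap to give a closed symplectic manifold.

The lens space $L(p,q)$ is the quotient of $S^3\subset\C^2$ by $(z,w)\mapsto(\zeta z,\zeta^q w)$, where $\zeta=e^{2\pi i/p}$. The contact structure $\xi_{std}$ descends from $S^3$. It is Stein fillable, and $L(p,q)$ is an L-space. Write
\[
p/q=[b_1,\dots,b_r]=b_1-\cfrac{1}{b_2-\cdots},\qquad b_i\geq 2 .
\]
Then $p\geq r+1$, and $L(p,q)$ bounds the linear plumbing $N(p,q)$ of spheres with self-intersections $-b_1,\dots,-b_r$. This plumbing is simply connected and negative definite. A meridian of its first sphere generates $\pi_1(L(p,q))$. Since $\overline{L(p,q)}=L(p,p-q)$, the lens space $L(p,q)$ also bounds the positive definite manifold $\overline{N(p,p-q)}$.

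\subsection{Surfaces bounded by knots}
Let $B$ be a ball in the interior of a 4-manifold $M$, and put $M^\circ=M\setminus\Int B$. We orient the new boundary sphere as a part of $\partial M^\circ$. A knot $K$ in this sphere \emph{bounds $\Sigma$ in $M$} if $\Sigma\subset M^\circ$ is a connected, oriented, smoothly and properly embedded surface with $\partial\Sigma=K$. Coning off $K$ in $B$ gives a class $[\Sigma]\in H_2(M)$. Thus $\gpl(\alpha)$ is the least genus of a surface in the class $\alpha$ that is bounded by some knot.

A closed connected PL surface in $M$ has finitely many points at which it is not locally flat. These can be collected in one ball by thickening an arc on the surface. So $\alpha$ is represented by a PL sphere if and only if $\gpl(\alpha)=0$.

The core of a 2-handle that runs over no 1-handle is a disk bounded by a knot. Such a 2-handle is called \emph{geometrically isolated} if its class is non-torsion. If $b_2(M)>0$, every handle decomposition without 1-handles has one.

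The following lemma is Yasui's observation \cite[Section 2]{Y}, stated for arbitrary genus.

\begin{lem}\label{double}
Let $i\colon M\to M_1$ and $j\colon\overline M\to M_2$ be embeddings of 4-manifolds. Suppose that a knot bounds a surface of genus $g$ in $M$ with class $\alpha$. Then $M_1\#M_2$ contains a closed connected surface with genus $2g$, class $i_*\alpha-j_*\alpha$ and self-intersection $0$.
\end{lem}

\begin{proof}
Form the connected sum by removing the interiors of $i(B)$ and $j(B)$ and gluing by $j\circ i^{-1}$. This identifies the boundaries of $i(\Sigma)$ and $j(\Sigma)$. Reverse the orientation of $j(\Sigma)$ and take the union. Its self-intersection is $\alpha\cdot\alpha-\alpha\cdot\alpha=0$, because $j$ embeds $\overline M$.
\end{proof}

\subsection{Adjunction inequalities}
Let $Z$ be a closed negative definite 4-manifold with $b_1(Z)=0$. By Donaldson's theorem \cite{Do}, $H_2(Z)/\mathrm{torsion}$ has an orthogonal basis $e_1,\dots,e_r$ with $e_k\cdot e_k=-1$. For a class $\beta$ in $Z$, or in a connected sum with $Z$, put
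\[
\|\beta\|_Z=\sum_{k=1}^r|\beta\cdot e_k| .
\]
For $\beta\in H_2(Z)$ we have
\begin{equation}\label{norm}
|\beta\cdot\beta|=\sum_k(\beta\cdot e_k)^2\leq\|\beta\|_Z^2 .
\end{equation}
For every choice of signs, $\sum\pm e_k$ is dual, modulo torsion, to $c_1(\mathfrak t)$ for some spin$^c$ structure $\mathfrak t$ on $Z$. We call these spin$^c$ structures \emph{diagonal}.

\begin{thm}\label{closed}
Let $X$ be a closed 4-manifold with $b_2^+(X)>1$. Suppose that $SW_X(\s)\neq0$ for a spin$^c$ structure $\s$ of expected dimension zero. Let $S\subset X\#Z$ be a closed connected surface of genus $h$, with non-torsion class and $[S]\cdot[S]=0$. Then $h\geq1$ and $\|[S]\|_Z\leq 2h-2$.
\end{thm}

\begin{proof}
For every diagonal $\mathfrak t$, we have $SW_{X\#Z}(\s\#\mathfrak t)\neq0$ by the blow-up formula for negative definite summands \cite[Proposition 2]{KMT}, \cite{B}. Hence $h\geq 1$ by \cite{FS}, and $|\langle c_1(\s\#\mathfrak t),[S]\rangle|\leq 2h-2$ by \cite{KM}. Choose the signs in $\mathfrak t$ so that no term $\pm[S]\cdot e_k$ has sign opposite to the other terms or to $\langle c_1(\s),[S]\rangle$.
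\end{proof}

The hypothesis on $X$ holds if $X$ is symplectic with $b_2^+>1$ \cite{T}, or if $X$ is homotopy equivalent to $K3$ \cite{MS}.

We also need connected sums of several symplectic manifolds. Here we use the Bauer--Furuta type invariant $\Psi$ of Iida \cite{I}.

\begin{thm}[Iida--Mukherjee--Taniguchi]\label{sum}
Let $P$ be a Stein domain, for example $B^4$. Let $X_1,\dots,X_k$, with $k\leq 2$, be closed symplectic 4-manifolds with $b_1=0$ and $b_2^+\equiv3\pmod 4$. Put $M=P\#X_1\#\cdots\#X_k\#Z$. Let $S\subset M$ be a closed connected surface of genus $h$ with $[S]\cdot[S]\geq0$, whose class is non-torsion in $H_2(M,\partial M)$. Then $h\geq1$ and
\[
[S]\cdot[S]+\|[S]\|_Z\leq 2h-2 .
\]
\end{thm}

\begin{proof}
Let $\s$ be the sum of the canonical spin$^c$ structures on $P$ and the $X_i$ and a diagonal one on $Z$. Then $\Psi(M,\xi,\s)\neq0$ by \cite[Theorem 2.4]{IMT}, where $\xi$ is the contact structure on $\partial P$. By \cite[Theorem 3.1]{IMT}, it follows that $h\geq 1$ and $|\langle c_1(\s),[S]\rangle|+[S]\cdot[S]\leq2h-2$. Now choose signs as in the previous proof.
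\end{proof}

\subsection{Topological classification}
Let $M$ be simply connected, and let $\partial M$ be a rational homology sphere. The boundary map identifies $H_1(\partial M)$ with the discriminant group $H_2(M)^*/H_2(M)$. If $M$ is spin, the rational intersection form on $H_2(M,\partial M)\cong H_2(M)^*$ induces the \emph{discriminant form} $q_M\colon H_1(\partial M)\to\Q/2\Z$.

\begin{lem}\label{homeo}
Let $M$ and $M'$ be simply connected spin 4-manifolds with the same spin boundary $Y$, a rational homology sphere. Suppose that their intersection forms are indefinite and have the same rank and signature. Suppose also that $H_1(Y)$ can be generated by $b_2(M)-2$ elements. Then $M$ and $M'$ are homeomorphic.
\end{lem}

\begin{proof}
Let $x\in H_1(Y)$, and let $u$ and $u'$ be relative classes in $M$ and $M'$ with boundary $x$. They glue to an integral class in the closed spin manifold $M\cup_Y\overline{M'}$. Its square $u\cdot u-u'\cdot u'$ is even. Hence $q_M=q_{M'}$.

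Nikulin proved the following \cite[Corollary 1.13.3, Theorem 1.14.2]{Ni}. Consider two even indefinite lattices with the same rank and signature, and suppose that the rank exceeds the number of generators of the discriminant group by at least two. Then every isomorphism between their discriminant forms is induced by an isometry of the lattices. So there is an isometry $H_2(M)\to H_2(M')$ that induces the identity on $H_1(Y)$.

By Boyer's theorem \cite[Theorem 0.7, Proposition 0.8]{Bo}, when $b_1(Y)=0$ such an isometry is realized by a homeomorphism as soon as the Kirby--Siebenmann invariants agree. Both invariants vanish, since the manifolds are smooth.
\end{proof}

\section{Construction of positive definite caps}\label{construction}

The plan is to find a surface with $b_2^+=b$ in which one chain of rational curves spans a maximal negative definite subspace. The complement of the chain is the cap.

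\subsection{Elliptic surfaces with one large fiber}
The next two lemmas are due to Stothers \cite{St} and Shioda \cite{Sh}. We recall the proofs, which are short.

\begin{lem}\label{triple}
For every $m\geq2$ there are pairwise coprime polynomials $f,g,h\in\C[t]$ of degrees $2m$, $3m$ and $m+1$, such that $f^3-g^2=h$ and the zeros of $h$ are simple.
\end{lem}

\begin{proof}
Take a tree in $S^2$ with $m+1$ leaves and $m-1$ trivalent vertices. Attach a small loop at each leaf. The result is a trivalent graph with $2m$ vertices and $3m$ edges. It has $m+1$ faces with one side, and one face with $5m-1$ sides.

By the Riemann existence theorem, this graph is $J^{-1}([0,1])$ for a rational function $J$ of degree $6m$ that is branched only over $0$, $1$ and $\infty$. The vertices are the zeros of $J$, each of order three. The midpoints of the edges are the zeros of $J-1$, each of order two. Each face contains one pole, whose order is the number of sides of the face.

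Place the pole of order $5m-1$ at infinity, and let $h$ be a polynomial with simple zeros at the other poles. Then $J=f^3/h$ and $J-1=g^2/h$, with $f$ and $g$ as required.
\end{proof}

\begin{lem}\label{elliptic}
For every $n\geq2$ there is a projective elliptic surface $X_n\to\C\PP^1$ with a section $S$ of self-intersection $-n$, one fiber of type $I_{10n-1}$, and $2n+1$ fibers of type $I_1$. It is simply connected, with
\[
b_2^+(X_n)=2n-1,\qquad b_2^-(X_n)=10n-1 .
\]
It is spin if $n$ is even, and $X_2$ is a $K3$ surface.
\end{lem}

\begin{proof}
Apply Lemma~\ref{triple} with $m=2n$. Regard $f$ and $g$ as sections of $\mathcal O(4n)$ and $\mathcal O(6n)$. Let $X_n$ be the minimal resolution of the Weierstrass fibration
\[
y^2=x^3-3f(t)\,x+2g(t).
\]
Its discriminant is a non-zero multiple of $h$, viewed as a section of $\mathcal O(12n)$. It has $2n+1$ simple zeros in $\C$, and a zero of order $10n-1$ at infinity. The section $f$ vanishes at none of these points. So the singular fibers are as stated, and $X_n$ is a relatively minimal elliptic surface over $\C\PP^1$ with a section and Euler characteristic $12n$. The remaining statements are the standard properties of the elliptic surface $E(n)$; see \cite[Chapter 3]{GS}.
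\end{proof}

\subsection{The chains}
The fiber of type $I_{10n-1}$ is a cycle of $(-2)$-curves
\[
\Theta_0,\Theta_1,\dots,\Theta_{10n-2}.
\]
We number them so that $S$ meets $\Theta_0$. Put $X_{n,0}=X_n$ and
\[
D_{n,0}=S\cup\Theta_0\cup\dots\cup\Theta_{10n-3}.
\]

For $j\geq1$, first blow up the point $\Theta_0\cap\Theta_{10n-2}$, and call the exceptional curve $E_1$. Then, for $i=1,\dots,j-1$, blow up $\Theta_0\cap E_i$ to obtain $E_{i+1}$. We keep the same names for proper transforms. Call the resulting surface $X_{n,j}$, and put
\[
D_{n,j}=S\cup\Theta_0\cup\dots\cup\Theta_{10n-2}\cup E_1\cup\dots\cup E_{j-1}.
\]

In both cases we have omitted one curve of the cycle that is adjacent to $\Theta_0$. So $D_{n,j}$ is a linear chain of rational curves that begins with $S$. Writing $2^k$ for $k$ consecutive entries equal to $2$, the negatives of the self-intersections are
\[
[\,n,\,2^{10n-2}\,]\quad(j=0),\qquad
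[\,n,\,j+2,\,2^{10n-3},\,3,\,2^{j-1}\,]\quad(j\geq1).
\]
Let $p/q$ be the value of this continued fraction, and put $L_{n,j}=L(p,q)$. For example, $L_{2,0}=L(20,19)$. Let $N_{n,j}\cong N(p,q)$ be a regular neighborhood of the chain, and define
\[
V_{n,j}=X_{n,j}\setminus\Int N_{n,j}.
\]

\begin{prop}\label{topology}
The manifold $V_{n,j}$ is simply connected and positive definite, with $b_2(V_{n,j})=2n-1$.
\end{prop}

\begin{proof}
We drop the subscripts. The chain $D$ has $10n-1+j=b_2^-(X)$ components, and $N$ is negative definite. Since $\partial N$ is a rational homology sphere, $H_2(X;\Q)$ is the orthogonal sum of $H_2(N;\Q)$ and $H_2(V;\Q)$. Hence $V$ is positive definite of rank $b_2^+(X)=2n-1$.

Both $X$ and $N$ are simply connected. By van Kampen's theorem, $\pi_1(V)$ is normally generated by the image of $\pi_1(\partial N)$, and so by a meridian of $S$. The normalization of a fiber of type $I_1$ is a map $S^2\to X$. It meets $D$ in exactly one point, transversely, and that point lies on $S$. Removing a small disk around this point gives a null-homotopy of the meridian in $X\setminus D$. Since $X\setminus D$ deformation retracts to $V$, we get $\pi_1(V)=1$.
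\end{proof}

\begin{prop}\label{concave}
The manifold $V_{n,j}$ is a cap of $(L_{n,j},\xi_{std})$.
\end{prop}

\begin{proof}
The chain $D$ contracts to a cyclic quotient singularity of type $\frac1p(1,q)$ \cite[III.5]{BHPV}. This singularity is rational, so the contracted surface $X'$ is projective \cite{A}. Let $\omega_0$ be the restriction of a Fubini--Study form to $X'$.

Let $U\subset\C^2$ be a ball such that $U/\Z_p$ is a neighborhood of the singular point. The pull-back of $\omega_0$ to $U$ is a smooth semipositive $(1,1)$-form, and it is positive away from the origin. Let $\beta$ be a radial cut-off function on $U$ that equals $1$ near the origin. For small $\varepsilon>0$, the form
\[
\omega=\omega_0+\varepsilon\, i\,\partial\bar\partial\bigl(\beta\,|z|^2\bigr)
\]
is a K\"ahler form on the orbifold $X'$.

By the equivariant Darboux theorem, a smaller neighborhood of the singular point is symplectomorphic to the quotient of a standard round ball by the linear action of $\Z_p$ with weights $(1,q)$. The radial Liouville field descends to the quotient. It induces $\xi_{std}$ on the boundary and points into the complement. The preimage of this neighborhood in $X$ is a regular neighborhood of $D$, so the complement is $V$.
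\end{proof}

\begin{proof}[Proof of Theorem~\ref{caps}]
Write $b=2n-1$, with $n\geq2$. By Propositions~\ref{topology} and~\ref{concave}, each $V_{n,j}$ is a cap of the required kind. The order of $H_1(L_{n,j})$ exceeds the length of the chain, so it tends to infinity with $j$. Hence infinitely many different lens spaces occur. For $n=2$ and $j=0$ we obtain the cap of $L(20,19)$ inside the $K3$ surface $X_2$.
\end{proof}

\section{A genus bound for positive definite caps}\label{genus}

Theorem~\ref{bound} is a consequence of a statement that does not mention the boundary.

\begin{prop}\label{both}
Let $M$ be a 4-manifold. Suppose that $M$ embeds in a closed manifold $X$ as in Theorem~\ref{closed}, and that $\overline M$ embeds in a closed negative definite manifold. Then every $\alpha\in H_2(M)$ with $\alpha\cdot\alpha>0$ satisfies
\[
\gpl(\alpha)\geq\tfrac14\bigl(\sqrt{\alpha\cdot\alpha}+2\bigr).
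\]
\end{prop}

\begin{proof}
Suppose that a knot bounds a surface $\Sigma$ of genus $g$ in the class $\alpha$. We may replace $M$ by a regular neighborhood of $B\cup\Sigma$. Let $j\colon\overline M\to Z$ be the embedding in a negative definite manifold.

By general position, a basis of $H_1(Z;\Q)$ is represented by disjoint loops that miss $j(B\cup\Sigma)$. After shrinking the neighborhood, they miss $j(\overline M)$. Surgery on these loops changes neither $b_2$ nor the signature. So we may assume that $b_1(Z)=0$.

Lemma~\ref{double} gives a closed surface $S\subset X\#Z$ of genus $2g$ and self-intersection zero. The component of $[S]$ in $H_2(Z)$ is $-j_*\alpha$, whose square is $-\alpha\cdot\alpha\neq0$. So $[S]$ is non-torsion. By Theorem~\ref{closed} and \eqref{norm},
\[
\sqrt{\alpha\cdot\alpha}\leq\|j_*\alpha\|_Z\leq 4g-2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
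Gluing $V$ to a symplectic filling of $(Y,\xi)$ gives a closed symplectic manifold $X$ with $b_2^+(X)\geq b_2(V)\geq2$. Let $R$ be a positive definite manifold with $\partial R=Y$. Then $\partial\overline V=Y$ and $\partial\overline R=\overline Y$, so $\overline V\cup\overline R$ is a closed manifold. It is negative definite, because both pieces are and $Y$ is a rational homology sphere. Every non-torsion class of $V$ has positive square, so Proposition~\ref{both} applies.
\end{proof}

\begin{rem}
The order of growth in Theorem~\ref{bound} is optimal along multiples of a class. Let $\alpha$ be represented by a smooth connected surface $F$ of genus $h$, and let $\Delta\subset F$ be a disk. The normal bundle is trivial over $F\setminus\Int\Delta$, so we can take $k$ disjoint parallel copies of this surface. Their boundaries lie on the boundary of the ball formed by the normal disks over $\Delta$. Joining the copies by $k-1$ bands shows that $\gpl(k\alpha)\leq kh$.
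\end{rem}

\section{Proof of applications}\label{applications}

\begin{proof}[Proof of Corollary~\ref{handles}]
Let $V=V_{n,j}$. Since $V$ is simply connected with connected boundary, $H_2(V)$ is free. Lens spaces bound positive definite manifolds by Section~\ref{lens}, so Theorem~\ref{bound} applies to every non-zero class. This gives the first three statements.

Now let $V'$ be a smooth manifold homeomorphic to $V_{2,0}$, oriented by the homeomorphism. The induced map on the boundary is isotopic to a diffeomorphism. Using it to glue, we obtain a smooth manifold $V'\cup N_{2,0}$ homeomorphic to $K3$. This manifold satisfies the hypothesis of Theorem~\ref{closed} by \cite{MS}. Also, $\overline{V'}\cup N(20,1)$ is closed and negative definite. So Proposition~\ref{both} applies to $V'$, and the same conclusions follow.
\end{proof}

We turn to Theorem~\ref{slice}. Write $b=2n-1$. The condition $b\equiv3\pmod4$ says that $n$ is even. Put
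\[
X=X_n,\qquad V=V_{n,0},\qquad L=L_{n,0}=L(p,q),\qquad Z=\overline V\cup N(p,p-q).
\]
Then $X$ is a simply connected, spin, symplectic manifold with $b_2^+\equiv3\pmod4$. The closed manifold $Z$ is simply connected and negative definite. Define
\[
W=V\natural\overline V,
\]
where the boundary sum uses the same 3-ball $D^3\subset\partial V$ in both copies. This manifold is simply connected and spin, with $b_2^+=b_2^-=b$ and boundary $L\#\overline L$.

Form $X\#Z$ using balls disjoint from $V\subset X$ and $\overline V\subset Z$. Joining $V$ to $\overline V$ along an arc through the neck gives an embedding $W\subset X\#Z$. Since $\overline W=\overline V\natural V$, we also get an embedding $\overline W\subset X\#Z$, in which the roles of the two summands are exchanged.

We write a class of $W$ as $\alpha=(a_1,a_2)$ with $a_1,a_2\in H_2(V)$. If $Q$ is the positive definite quadratic form of $V$, then $\alpha\cdot\alpha=Q(a_1)-Q(a_2)$. The next lemma shows that only finitely many classes contain surfaces of a given genus, whatever knot they bound.

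\begin{lem}\label{finite}
Suppose that some knot bounds a surface of genus $g$ in $W$ with class $\alpha=(a_1,a_2)\neq0$. Then $g\geq1$ and
\[
Q(a_1)+Q(a_2)\leq(4g-2)^2 .
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{double} to the two embeddings above. We obtain a closed surface $S$ of genus $2g$ and self-intersection zero in
\[
(X\#Z)\#(X\#Z)=X\#X\#(Z\#Z).
\]
The component of $[S]$ in the first copy of $Z$ is the image of $a_2$. The component in the second copy is the image of $-a_1$. Their squares are $-Q(a_2)$ and $-Q(a_1)$, and at least one of these is non-zero. So $[S]$ is non-torsion.

Now apply Theorem~\ref{sum} with $P=B^4$, with $X_1=X_2=X$, and with the negative definite manifold $Z\#Z$. It gives $2g\geq1$ and $\|[S]\|_{Z\#Z}\leq4g-2$. The inequality follows from \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slice}]
Part (iii) is the case $g=0$ of Lemma~\ref{finite}.

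To prove (iv), let $t=TB(K)>0$, and suppose that $K$ bounds a surface $\Sigma$ of genus $g$ in $W$, with class $\alpha=(a_1,a_2)$. Take a Legendrian representative of $K$ with $tb=t$, together with a Legendrian meridian with $tb=-1$. Attach 2-handles to $B^4$ along these two knots, with framings $t-1$ and $-2$. The result is a Stein domain $P$ \cite{E}.

Replacing the 0-handle of $P$ by $(X\#Z)^\circ$ gives $P\#X\#Z$. In this manifold, $\Sigma$ and the core of the handle attached along $K$ form a closed surface $S$ of genus $g$, with
\[
[S]\cdot[S]=t-1+\alpha\cdot\alpha .
\]
The class $[S]$ has intersection number $\pm1$ with the class of the other 2-handle. So it is non-torsion in relative homology.

If $g=0$, then $\alpha=0$ by (iii). Then $S$ is a sphere with $[S]\cdot[S]=t-1\geq0$, which contradicts Theorem~\ref{sum}. Hence $g\geq1$. We claim that $[S]\cdot[S]\leq2g-2$. This is clear if $[S]\cdot[S]<0$, and it follows from Theorem~\ref{sum} otherwise. By Lemma~\ref{finite}, or trivially if $\alpha=0$,
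\[
\alpha\cdot\alpha\geq-Q(a_2)\geq-(4g-2)^2 .
\]
Therefore
\[
t\leq(4g-2)^2+2g-1=16g^2-14g+3<16g^2,
\]
which proves (iv).

It remains to construct $W'$. The boundary of $W$ is the double of $\partial V\setminus\Int D^3$. So it is also the boundary of
\[
A=(\partial V\setminus\Int D^3)\times[0,1],
\]
and we orient $A$ accordingly. The spin structure of $W$ is obtained from that of $V$ on both summands. It thus induces the same spin structure on the two halves of the double, and this extends over $A$.

The manifold $A$ is a rational homology ball with $\pi_1(A)=\Z_p$. Let $A'$ be the result of surgery on a circle that generates $\pi_1(A)$, with the framing for which the spin structure extends. Then $A'$ is simply connected and spin, with Euler characteristic $3$ and signature $0$. In particular $b_2(A')=2$. Define
\[
W'=A'\,\#\,(b-1)(S^2\times S^2).
\]
Every knot is slice in $S^2\times S^2$ \cite{No,Su}, and $b-1\geq 1$. This proves (ii).

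Finally, $W$ and $W'$ are simply connected and spin, and they have the same spin boundary. Both intersection forms have rank $2b\geq6$ and signature $0$. The group $H_1(\partial W)=\Z_p\oplus\Z_p$ has two generators. So $W$ and $W'$ are homeomorphic by Lemma~\ref{homeo}. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{unbounded}]
The right-handed trefoil has $TB=1$. By Theorem~\ref{slice}, it is slice in $W'$ and not in $W$. The same holds for its mirror image, since $W\cong\overline W$.

Let $J$ be the untwisted positive Whitehead double of the right-handed trefoil. It has $TB(J)\geq1$ \cite{R}. It has Alexander polynomial one, so it is topologically slice in $B^4$ \cite{FQ}. Let $K_m$ be the connected sum of $m$ copies of $J$, which is again topologically slice. Legendrian connected sum adds the Thurston--Bennequin numbers and then adds one, so $TB(K_m)\geq2m-1$. By Theorem~\ref{slice}(iv),
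\[
g_W(K_m)>\tfrac14\sqrt{2m-1}.\qedhere
\]
\end{proof}

\end{document}
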